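\documentclass[11pt,leqno]{amsart}
\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[A short proof of four dimensional dispersive estimates]
{A short proof of the four dimensional dispersive estimates
with obstructions at zero energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the low energy $L^1(\R^4)\to L^\infty(\R^4)$
estimate of Erdo\u{g}an, Goldberg and Green for $H=-\Delta+V$ with a
resonance or an eigenvalue at zero,
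$$
\|e^{itH}\chi(H)P_{ac}(H)-F_t\|_{L^1\to L^\infty}\les t^{-1},\qquad t>2.
$$
Here $F_t$ is an explicit rank one operator of size $1/\log t$ if there is
a resonance, and $F_t=0$ otherwise. One argument covers all three kinds of
obstruction. It requires $|V(x)|\les\la x\ra^{-\beta}$ with $\beta>4$,
where $\beta>8$ was previously assumed in the presence of an eigenvalue.
The corresponding bounds for the wave equation follow as well.
\end{abstract}

\maketitle

\section{Introduction}

The kernel of the free Schr\"odinger propagator on $\R^4$ has modulus
$(4\pi t)^{-2}$, so solutions with integrable data decay uniformly like
$t^{-2}$. Consider now $H=-\Delta+V$, where throughout the paper $V$ is
real-valued and
\begin{equation}\label{decay}
|V(x)|\les\la x\ra^{-\beta}\quad\text{for some }\beta>4.
\end{equation}
For sufficiently smooth and rapidly decaying potentials,
$e^{itH}P_{ac}(H)$ decays at the free rate if there is no obstruction at
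zero energy, see \cite{JSS,CCV}. The smoothness is needed because of high
energies, \cite{GV}, and will play no role here.

The obstructions are the nonzero distributional solutions of $H\psi=0$
such that $\la x\ra^{-\epsilon}\psi\in L^2(\R^4)$ for every $\epsilon>0$.
Such a solution is an eigenfunction if it lies in $L^2$, and a resonance
if it does not. Their effect on the evolution in weighted $L^2$ spaces was
determined by Jensen and Kato \cite{JK} in dimension three and by Jensen
\cite{Jen} in dimension four. For $L^1\to L^\infty$ bounds see
\cite{ES,Yaj,Gol2,Bec} in dimension three and \cite{EG} in dimension two.
The four dimensional bound is due to Erdo\u{g}an, Goldberg and Green
\cite[Theorem~1.1]{EGG}. Our purpose is to give a simpler proof of it, in
the following form.

\begin{theorem}\label{thm:main}
Assume \eqref{decay}. There is $\lambda_1>0$ such that for every smooth
function $\chi$ which equals one near zero and vanishes on
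$[\lambda_1^2,\infty)$,
$$
\|e^{itH}\chi(H)P_{ac}(H)-F_t\|_{L^1\to L^\infty}\les t^{-1},\qquad t>2,
$$
with $F_t$ as follows.
\begin{enumerate}[i)]
\item If there is no resonance at zero, then $F_t=0$.
\item If there is a resonance at zero, with or without an eigenvalue, then
$F_t=\varphi(t)\la\cdot,\psi_0\ra\psi_0$, where $\psi_0$ is a bounded
real-valued resonance and $\varphi(t)=1/\log t+O(1/\log^2t)$. In
particular $\|F_t\|_{L^1\to L^\infty}\les1/\log t$.
\end{enumerate}
\end{theorem}

This contains all three cases of the theorem in \cite{EGG}. That theorem
assumes $\beta>8$ when zero is an eigenvalue, and allows $F_t$ to have rank
two when both obstructions occur. (The reduction to rank one can also be
read off from the formulas in \cite[Section~5]{EGG}.)

The proof in \cite{EGG} inverts a symmetrized Birman--Schwinger operator on
$L^2$ by the method of Jensen and Nenciu \cite{JN}, with a separate
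expansion for each kind of obstruction. The resolvent identity is then
iterated in order to pass from $L^2$ to $L^1\to L^\infty$ bounds, and the
resulting oscillatory integrals are estimated term by term. The refinements
of Green and Toprak \cite{GT} follow the same scheme, and the expansions of
\cite{EGG} are also the input for the recent four dimensional resonance
result of Cheng, Miao and Yao \cite{CMY}. We know of no other proof of the
theorem.

Like these works we start from the limiting absorption principle,
\cite[Section~4]{Agm}, and the absence of positive eigenvalues,
\cite[Theorem~XIII.58]{RS}. Together they say that
$$
R_V^+(\lambda^2)=\lim_{\epsilon\searrow0}(H-\lambda^2-i\epsilon)^{-1}
$$
exists in the norm of operators from $\la x\ra^{-1}L^2$ to $\la x\ra L^2$,
locally uniformly in $\lambda>0$, and likewise for the free resolvent
$R_0^+(\lambda^2)$. For bounded Borel functions $\phi$ and
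$f\in C_c^\infty(\R^4)$, the Stone formula then reads
\begin{equation}\label{Stone}
\la\phi(H)P_{ac}(H)f,f\ra=\frac1\pi\int_0^\infty\phi(\lambda^2)
\im\la R_V^+(\lambda^2)f,f\ra\,2\lambda\,d\lambda.
\end{equation}
Beyond these positive energy facts we use only textbook analysis and
standard formulas for Bessel functions.

The simplification comes from two choices. First, we compute the integrand
in \eqref{Stone} from the identity
\begin{equation}\label{optical}
\im\la R_V^+(\lambda^2)f,f\ra=\im\la R_0^+(\lambda^2)g,g\ra,
\qquad g+VR_0^+(\lambda^2)g=f.
\end{equation}
The imaginary part of the free resolvent is $\lambda^2$ times a bounded
kernel. So it is enough to know $g$ in $L^1$, and only up to an error which
is bounded as $\lambda\to0$. Second, we measure errors by their total
variation in $\lambda$, taken before any norm in the spatial variables.
Bounded variation is all that $t^{-1}$ decay requires. It is also
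invariant under dilations, which makes bounds for functions of
$\lambda|x-y|$ uniform in $x$ and $y$. With these choices $g$ is found by
inverting one finite matrix and applying the contraction principle once.

Several ingredients are borrowed. The identity \eqref{optical} is standard
in scattering theory. Inverting $I+VR_0^+$ on $L^1$, and placing the
inverse on both sides of a bounded kernel, is the approach of Goldberg
\cite{Gol1,Gol2} in three dimensions. Our spaces are analogues of the
Wiener spaces used there and by Beceanu \cite{Bec}, whose description of
the zero energy solutions in $L^\infty$ we also follow. The reduction to a
finite matrix is a form of the Feshbach, or Grushin, method, and the shape
of the resonant term goes back to Jensen \cite{Jen}.

The same description of the spectral measure gives the wave equation
bounds of \cite[Theorem~1.2]{EGG}, again with $\beta>4$ in all cases.

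\begin{theorem}\label{thm:wave}
With $V$, $\chi$ and $\psi_0$ as in Theorem~\ref{thm:main}, there are
scalar functions $\varphi_c(t)=O(1/\log t)$ and
$\varphi_s(t)=O(t/\log t)$ such that, for $t>2$,
\begin{align*}
\big\|\cos(t\sqrt H)\chi(H)P_{ac}(H)
-\varphi_c(t)\la\cdot,\psi_0\ra\psi_0\big\|_{L^1\to L^\infty}
&\les t^{-1},\\
\Big\|\frac{\sin(t\sqrt H)}{\sqrt H}\chi(H)P_{ac}(H)
-\varphi_s(t)\la\cdot,\psi_0\ra\psi_0\Big\|_{L^1\to L^\infty}
&\les t^{-1}.
\end{align*}
The rank one terms are absent if there is no resonance at zero.
\end{theorem}

Section~\ref{sec:exp} introduces the function spaces and the bounds on the
free resolvent. Theorem~\ref{thm:main} is proved in Section~\ref{sec:res}
and Theorem~\ref{thm:wave} in Section~\ref{sec:wave}.
Section~\ref{sec:spec}, which does not depend on these two sections,
supplies the facts we need about zero energy solutions.

\section{The free resolvent around zero}\label{sec:exp}

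Let $0<\lambda_1\le1/e$. We write $\ell=\ell(\lambda)=\log(1/\lambda)$ and
$\log^-s=\max(0,-\log s)$. We also write $(u,h)=\int uh\,dx$, so that
$\la u,h\ra=(u,\overline h)$.

Let $\cB$ be the space of absolutely continuous functions on
$[0,\lambda_1]$, with
$$
\|b\|_\cB=|b(0)|+\int_0^{\lambda_1}|b'(\lambda)|\,d\lambda.
$$
Functions given for $\lambda>0$ are extended to zero by continuity. This
norm dominates the supremum norm and makes $\cB$ a Banach algebra, in which
every function without zeros is invertible. The monotone functions
$1/\ell$, $\lambda\ell$ and $\lambda^2\ell$ belong to $\cB$. Let $\cX$ and
$\cY$ be the spaces of measurable functions of $(\lambda,x)$ with the norms
$$
\|h\|_\cX=\int_{\R^4}\|h(\cdot,x)\|_\cB\,dx,\qquad
\|u\|_\cY=\sup_{x\in\R^4}\|u(\cdot,x)\|_\cB.
$$
A vector or matrix is said to lie in one of these spaces if its entries
do. By Minkowski's inequality,
\begin{equation}\label{pairing}
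\|(u,h)\|_\cB\le\|u\|_\cY\|h\|_\cX,\qquad
\|Vu\|_\cX\le\|V\|_1\|u\|_\cY.
\end{equation}
By Fubini's theorem,
$$
\|h\|_\cX=\|h(0)\|_1+\int_0^{\lambda_1}
\|\partial_\lambda h(\lambda)\|_1\,d\lambda.
$$
Hence $\cX$ is a Banach space which contains $L^1$ as the functions
constant in $\lambda$, and every $\lambda$ independent bounded operator on
$L^1$ acts on $\cX$ with the same norm. None of the three norms increases
when $\lambda_1$ is decreased. We may therefore shrink $\lambda_1$ without
affecting the constants in bounds already obtained.

With $r=|x-y|$ and $H_1^{(1)}=J_1+iY_1$ the Hankel function, define
$\kappa_1$ by
\begin{equation}\label{kernel}
R_0^+(\lambda^2)(x,y)=\frac{i\lambda}{8\pi r}H_1^{(1)}(\lambda r)
=\frac1{4\pi^2r^2}+\lambda^2\kappa_1(\lambda r).
\end{equation}
In terms of operators, $R_0^+(\lambda^2)=G_0+\lambda^2E$, where
$G_0=R_0^+(0)=(-\Delta)^{-1}$ and $E=E(\lambda)$ has kernel
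$\kappa_1(\lambda r)$. Let $A=A(\lambda)$ be the operator with kernel
$\im\kappa_1(\lambda r)$. The series \cite[9.1.10--11]{AS} give
$$
\kappa_1(s)=\frac{J_1(s)}{8\pi^2s}(i\pi-\log s^2)+\omega(s^2),\qquad
\frac{J_1(s)}s=\frac12-\frac{s^2}{16}+\cdots,
$$
where $\omega$ is entire and real on $\R$. Define $\kappa_2$ by
\begin{equation}\label{kappa}
\kappa_1(s)=\frac{i\pi-\log s^2}{16\pi^2}+\omega(0)+s^2\kappa_2(s).
\end{equation}

\begin{lemma}\label{lem:scalar}
There are real constants $c_1,c_2$ such that, for $j=1,2$ and all
$r,\rho>0$,
$$
\|\im\kappa_j(\lambda r)\|_\cB\les1,\qquad
\|\kappa_j(\lambda r)-c_j\log^-(\lambda\rho)\|_\cB\les1+|\log(r/\rho)|.
$$
\end{lemma}

\begin{proof}
By the series above, there is a real $c_j$ for which
$b_j=\kappa_j-c_j\log^-$ is $C^1$ on $[0,1]$. For $s\ge1$, both
$H_1^{(1)}$ and its derivative are $O(s^{-1/2})$, see
\cite[Section~9.2]{AS}, and so $b_j'(s)=O(s^{-3/2})$. A change of variable
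now gives
$$
\|b_j(\lambda r)\|_\cB\le|b_j(0)|+\int_0^\infty|b_j'(s)|\,ds<\infty.
$$
This proves the first bound, as $\im\kappa_j=\im b_j$. For the second,
observe that $\log^-(\lambda r)-\log^-(\lambda\rho)$ passes monotonically
from $\log(\rho/r)$ to $0$ as $\lambda$ runs through $(0,\infty)$.
\end{proof}

\begin{lemma}\label{lem:E}
The operators $A$ and $E$ have the following properties.
\begin{enumerate}[i)]
\item $A$ is bounded from $\cX$ to $\cY$.
\item $\|\lambda^2VE\|_{\cX\to\cX}\les\lambda_1^2\log(1/\lambda_1)$.
\item If $\psi\in L^\infty$, then $\ell^{-1}EV\psi\in\cY$. If also
$\int V\psi=0$, then $EV\psi\in\cY$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) follows from the first bound in Lemma~\ref{lem:scalar}. The second
bound with $\rho=\la x\ra$ gives
\begin{equation}\label{split}
\kappa_1(\lambda|x-y|)=c_1\log^-(\lambda\la x\ra)+K(\lambda,x,y),
\end{equation}
where $\|K(\cdot,x,y)\|_\cB\les1+\log\la y\ra+\log^-|x-y|$. Here we used
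that $\la x-y\ra/\la x\ra$ and its reciprocal are at most $2\la y\ra$. By
\eqref{decay},
$$
\sup_x\int\|K(\cdot,x,y)\|_\cB|V(y)|\,dy\les1.
$$
If $\int V\psi=0$, the first term of \eqref{split} does not contribute to
$EV\psi$, and the second claim in iii) follows. Next,
$\ell^{-1}\log^-(\lambda\la x\ra)=\max(0,1-\ell^{-1}\log\la x\ra)$ is
monotone in $\lambda$ with values in $[0,1]$, so its norm in $\cB$ is at
most two. Therefore
$$
\sup_x\int\|\ell^{-1}\kappa_1(\lambda|x-y|)\|_\cB|V(y)|\,dy\les1.
$$
This proves the first claim in iii). With $x$ and $y$ interchanged, it
shows that $\ell^{-1}VE$ is bounded on $\cX$. Since
$\|\lambda^2\ell\|_\cB=\lambda_1^2\log(1/\lambda_1)$, we obtain ii).
\end{proof}

\section{Obstructions of all three kinds}\label{sec:res}

We first record what is needed from Section~\ref{sec:spec}. Put
$$
M(\lambda)=I+VR_0^+(\lambda^2)=M(0)+\lambda^2VE,\qquad
\cN=\{\psi\in L^\infty:\psi+G_0V\psi=0\},
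$$
and note that $M(0)V\psi=0$ for $\psi\in\cN$. By Lemma~\ref{lem:fred},
$M(\lambda)-I$ is compact on $L^1$, the space $\cN$ is finite dimensional,
and there is a bounded operator $D$ on $L^1$ such that
\begin{equation}\label{D}
M(0)Df=f\quad\text{whenever }(\psi,f)=0\text{ for all }\psi\in\cN.
\end{equation}
By Lemma~\ref{lem:N}, the nonzero elements of $\cN$ are exactly the
resonances and eigenfunctions at zero, and they are $O(\la x\ra^{-2})$.
Define
\begin{equation}\label{q}
q(\phi,\psi)=\iint\Big(\omega(0)-\frac{\log|x-y|^2}{16\pi^2}\Big)
(V\phi)(x)(V\psi)(y)\,dx\,dy.
\end{equation}
By Lemma~\ref{lem:basis}, $\cN$ has a real, $q$-orthogonal basis made up
of eigenfunctions $\psi_1,\dots,\psi_n$, $n\ge0$, and, if there is a
resonance, one resonance $\psi_0$. They satisfy
\begin{equation}\label{basis}
\int V\psi_0=4\pi,\qquad
\int V\psi_j=0\ \text{ and }\ q(\psi_j,\psi_j)=1\quad\text{for }j\ge1.
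\end{equation}
Let $\Psi$ be the column vector of these functions, and set
$$
a=q(\psi_0,\psi_0),\qquad
p(\mu)=\frac1{\mu\,[(\log\mu-a)^2+\pi^2]}.
$$
When there is no resonance, all terms involving the index $0$ are to be
omitted. We will deduce Theorem~\ref{thm:main} from the following
statement.

\begin{theorem}\label{thm:density}
If $\lambda_1$ is sufficiently small, then for all $f\in C_c^\infty(\R^4)$
and $0<\lambda\le\lambda_1$,
$$
\frac1\pi\im\la R_V^+(\lambda^2)f,f\ra
=p(\lambda^2)|\la f,\psi_0\ra|^2+b_f(\lambda),
\qquad\|b_f\|_\cB\les\|f\|_1^2.
$$
\end{theorem}

The singularity at zero is governed by the complex symmetric matrix
$$
\Gamma_{jk}(\lambda)=(V\psi_j,E(\lambda)V\psi_k).
$$
Inserting \eqref{kappa} and using the properties of the basis, we find
\begin{equation}\label{Gamma}
\Gamma=\Lambda+\lambda^2\widetilde\Gamma,
\end{equation}
where $\Lambda$ is diagonal with entries
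$\gamma_0=a+i\pi-\log\lambda^2$ and $\gamma_1=\dots=\gamma_n=1$, and
$$
\widetilde\Gamma_{jk}=\iint|x-y|^2\kappa_2(\lambda|x-y|)
(V\psi_j)(x)(V\psi_k)(y)\,dx\,dy.
$$
Imaginary parts of matrices are taken entry by entry.

\begin{lemma}\label{lem:Gamma}
If $\lambda_1$ is sufficiently small, then $\Gamma$ is invertible for
$0<\lambda\le\lambda_1$, and
$$
\Gamma^{-1}\in\cB,\qquad
\Theta:=\Gamma^{-1}EV\Psi\in\cY,\qquad
\lambda^{-2}\im(\Gamma^{-1}-\Lambda^{-1})\in\cB.
$$
\end{lemma}

\begin{proof}
The function $|x-y|^2\psi_j(x)\psi_k(y)$ is bounded, and
$(1+|\log|x-y||)V(x)V(y)$ is integrable. So Lemma~\ref{lem:scalar} with
$\rho=1$ shows that $\widetilde\Gamma-\ell C\in\cB$ for some constant real
matrix $C$. In particular $\ell^{-1}\widetilde\Gamma$,
$\lambda\widetilde\Gamma$ and $\im\widetilde\Gamma$ lie in $\cB$. The
function $\gamma_0/\ell=2+(a+i\pi)/\ell$ lies in $\cB$ and has no zeros, so
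$\ell/\gamma_0$ and $\Lambda^{-1}$ lie in $\cB$ as well.

Thus $\Gamma=\Lambda(I+\lambda Z)$ with
$Z=\lambda\Lambda^{-1}\widetilde\Gamma\in\cB$. For small $\lambda_1$ the
determinant of $I+\lambda Z$ has no zeros, so that
$W=(I+\lambda Z)^{-1}\in\cB$ and $\Gamma^{-1}=W\Lambda^{-1}\in\cB$. By
Lemma~\ref{lem:E}~iii) and \eqref{basis}, every $\gamma_j^{-1}EV\psi_j$
lies in $\cY$. Hence $\Theta=W\Lambda^{-1}EV\Psi\in\cY$.

Finally, $W=I-\lambda Z+\lambda^2Z^2W$ gives
$$
\lambda^{-2}(\Gamma^{-1}-\Lambda^{-1})
=-\Lambda^{-1}\widetilde\Gamma\Lambda^{-1}+Z^2W\Lambda^{-1}.
$$
The last term lies in $\cB$. The entry
$\widetilde\Gamma_{jk}/(\gamma_j\gamma_k)$ lies in $\cB$ if $j$ or $k$ is
zero. Otherwise it equals $\widetilde\Gamma_{jk}$, whose imaginary part
lies in $\cB$.
\end{proof}

This is the only place where $\kappa_2$ enters. The accompanying factor
$|x-y|^2$ is absorbed by the decay of the functions $\psi_j$, which is why
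an eigenvalue requires no extra decay of $V$.

We can now solve the equation in \eqref{optical}. With a dot denoting the
bilinear product of vectors, define the finite rank operators
$$
Sf=V\Psi\cdot\Gamma^{-1}(\Psi,f),\qquad
Pf=V\Theta\cdot(\Psi,f),\qquad
Qf=V\Psi\cdot(\Theta,f).
$$
They are bounded on $\cX$ by Lemma~\ref{lem:Gamma} and \eqref{pairing}.
Since $\Gamma$ and the kernel of $E$ are symmetric, and since
$(\psi_j,V\Theta_k)=\delta_{jk}$ by the definition of $\Gamma$, we have for
$\lambda>0$
\begin{equation}\label{algebra}
M(0)S=0,\qquad VES=P,\qquad SVE=Q,\qquad(\Psi,(I-P)f)=0.
\end{equation}

\begin{prop}\label{prop:inverse}
If $\lambda_1$ is sufficiently small, then $M(\lambda)$ is invertible on
$L^1$ for $0<\lambda\le\lambda_1$, and for every $f\in L^1$,
$$
M(\lambda)^{-1}f=\lambda^{-2}Sf+g_1,\qquad\|g_1\|_\cX\les\|f\|_1.
$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:E}~ii), we can choose $\lambda_1$ so that
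$D(I-P)\lambda^2VE$ has norm at most $\frac12$ on $\cX$. There is then
$h\in\cX$ with $\|h\|_\cX\les\|f\|_1$ such that
$$
h=D(I-P)\tilde f,\qquad\tilde f:=f-\lambda^2VEh.
$$
By \eqref{D} and \eqref{algebra}, $M(0)h=(I-P)\tilde f$ and
$M(\lambda)S=\lambda^2P$. Therefore $g=\lambda^{-2}S\tilde f+h$ satisfies
$$
M(\lambda)g=P\tilde f+(I-P)\tilde f+\lambda^2VEh=f.
$$
So $M(\lambda)$ is onto, and hence invertible by the Fredholm alternative.
Since $SVE=Q$, we have $g=\lambda^{-2}Sf+(I-Q)h$, and we take
$g_1=(I-Q)h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $u=R_V^+(\lambda^2)f\in\la x\ra L^2$ and $g=f-Vu$. By \eqref{decay},
$g\in L^1\cap\la x\ra^{-1}L^2$. The resolvent identity gives
$u=R_0^+(\lambda^2)g$, so $M(\lambda)g=f$. Since $\la u,Vu\ra$ is real and
the kernel \eqref{kernel} is symmetric,
$$
\im\la u,f\ra=\im\la u,g\ra=\im\la R_0^+(\lambda^2)g,g\ra
=\lambda^2\la Ag,g\ra.
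$$
The double integrals converge absolutely, because $g\in L^1\cap L^2$ and
\eqref{kernel} is in $L^1+L^\infty$ as a function of $x-y$.
Proposition~\ref{prop:inverse} now gives
$$
\im\la u,f\ra=\lambda^{-2}\la ASf,Sf\ra+2\re\la ASf,g_1\ra
+\lambda^2\la Ag_1,g_1\ra.
$$
By Lemma~\ref{lem:E}~i) and \eqref{pairing}, the last two terms have norm
$\les\|f\|_1^2$ in $\cB$. For the first, let $\alpha=(\Psi,f)$, a constant
vector with $|\alpha|\les\|f\|_1$. As
$(V\psi_j,AV\psi_k)=\im\Gamma_{jk}$,
$$
\la ASf,Sf\ra
=\overline\alpha\cdot\overline\Gamma^{\,-1}\,
\frac{\Gamma-\overline\Gamma}{2i}\,\Gamma^{-1}\alpha
=-\overline\alpha\cdot\im(\Gamma^{-1})\alpha.
$$
By Lemma~\ref{lem:Gamma}, up to another term of norm $\les\|f\|_1^2$ in
$\cB$, the function $\lambda^{-2}\la ASf,Sf\ra$ is therefore equal to
\[
-\lambda^{-2}\,\overline\alpha\cdot\im(\Lambda^{-1})\alpha
=\frac{\pi|\alpha_0|^2}{\lambda^2|\gamma_0|^2}
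=\pi p(\lambda^2)|\la f,\psi_0\ra|^2.\qedhere
\]
\end{proof}

The size of $F_t$ comes from the next lemma, which uses the same splitting
as \cite[Lemma~3.2]{EGG}.

\begin{lemma}\label{lem:log}
Let $w$ be positive, smooth and decreasing on $(0,\infty)$, with
$sw(s)\les1/\log^2s$ for $s<\frac12$. Let $\eta\in C_c^\infty([0,\infty))$
with $\eta(0)=1$. Then, for $t>2$,
$$
\int_0^\infty e^{its}\eta(s)w(s)\,ds
=\int_0^{1/t}w(s)\,ds+O(1/\log^2t)=O(1/\log t).
$$
\end{lemma}

\begin{proof}
For $s<1/t$ we have $|e^{its}\eta(s)-1|w(s)\les tsw(s)\les t/\log^2t$. On
$[1/t,\infty)$ the supremum and the total variation of $\eta w$ are
$\les w(1/t)$. An integration by parts thus bounds that part of the
integral by a multiple of $t^{-1}w(1/t)\les1/\log^2t$. Lastly,
$\int_0^{1/t}(s\log^2s)^{-1}ds=1/\log t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is no resonance, put $F_t=0$. Otherwise put
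$$
F_t=\varphi(t)\la\cdot,\psi_0\ra\psi_0,\qquad
\varphi(t)=\int_0^\infty e^{it\mu}\chi(\mu)p(\mu)\,d\mu.
$$
With $\tau=\log\mu-a$ we have $(1/p)'=\tau^2+2\tau+\pi^2>0$, so $p$ is
decreasing. Also
$$
\int_0^{1/t}p(\mu)\,d\mu=\int_{a+\log t}^\infty\frac{ds}{s^2+\pi^2}
=\frac1{\log t}+O(1/\log^2t),
$$
and Lemma~\ref{lem:log} gives the stated behavior of $\varphi$.

Let $T_t=e^{itH}\chi(H)P_{ac}(H)-F_t$. By \eqref{Stone},
Theorem~\ref{thm:density} and one integration by parts,
$$
|\la T_tf,f\ra|
=\Big|\int_0^{\lambda_1}2\lambda e^{it\lambda^2}
\chi(\lambda^2)b_f(\lambda)\,d\lambda\Big|
\le\frac{\|\chi(\lambda^2)b_f\|_\cB}t\les\frac{\|f\|_1^2}t.
$$
By polarization, $|\la T_tf_1,f_2\ra|\les t^{-1}$ for all test functions
with $\|f_1\|_1=\|f_2\|_1=1$. Since test functions are dense in $L^1$, we
conclude that $\|T_t\|_{L^1\to L^\infty}\les t^{-1}$.
\end{proof}

\section{The wave equation with potential}\label{sec:wave}

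Only the multiplier in \eqref{Stone} has to be changed.

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
The contributions of $b_f$ to the quadratic forms of the cosine and sine
operators are
$$
\int_0^{\lambda_1}2\lambda\cos(t\lambda)\chi(\lambda^2)b_f(\lambda)\,
d\lambda\quad\text{and}\quad
\int_0^{\lambda_1}2\sin(t\lambda)\chi(\lambda^2)b_f(\lambda)\,d\lambda.
$$
Both are $O(t^{-1}\|f\|_1^2)$ after an integration by parts, and we
polarize as before. The resonant term produces the coefficients
$$
\varphi_c(t)=\int_0^\infty\cos(t\lambda)\chi(\lambda^2)\,
2\lambda p(\lambda^2)\,d\lambda,\qquad
\varphi_s(t)=\int_0^t\varphi_c(t')\,dt'.
$$
The function $w(\lambda)=2\lambda p(\lambda^2)$ is integrable, so
$\varphi_c$ is bounded. It is also decreasing, since
$(2/w)'=\tau^2+4\tau+\pi^2>0$ with $\tau=\log\lambda^2-a$. By
Lemma~\ref{lem:log}, $\varphi_c(t)=O(1/\log t)$, and integrating gives
$\varphi_s(t)=O(t/\log t)$.
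\end{proof}

\section{Spectral subspaces at zero energy}\label{sec:spec}

It remains to prove the facts listed at the start of
Section~\ref{sec:res}. They are well known in one form or another, see
\cite{Jen} and \cite[Section~7]{EGG}, or \cite{Gol2,Bec} in three
dimensions.

\begin{lemma}\label{lem:fred}
For each $\lambda\ge0$ the operator $VR_0^+(\lambda^2)$ is compact on
$L^1$. The space $\cN$ is finite dimensional, and there is a bounded
operator $D$ on $L^1$ satisfying \eqref{D}.
\end{lemma}

\begin{proof}
Since $V\in L^1\cap L^\infty$, we have
$\|V(k*f)\|_1\les\|k\|_{L^1+L^\infty}\|f\|_1$. The convolution kernel of
$R_0^+(\lambda^2)$ is locally integrable and tends to zero at infinity, so
it is a limit of test functions in $L^1+L^\infty$. If $k$ is a test
function, the family $\{k*f:\|f\|_1\le1\}$ is uniformly bounded and
equicontinuous. Then $f\mapsto V(k*f)$ is compact on $L^1$ by the
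Arzel\`a--Ascoli theorem and dominated convergence. This proves the first
claim.

The transpose of $M(0)$ is $I+G_0V$ on $L^\infty$. By Fredholm theory,
$\cN$ and $\ker M(0)$ are finite dimensional, and the range of $M(0)$ is
the annihilator of $\cN$. Take $D$ to be a bounded projection onto this
range, followed by the inverse of the restriction of $M(0)$ to a closed
complement of its kernel.
\end{proof}

\begin{lemma}\label{lem:N}
A function $\psi$ belongs to $\cN$ if and only if $H\psi=0$ in the sense
of distributions and $\la x\ra^{-\epsilon}\psi\in L^2$ for every
$\epsilon>0$. In that case $|\psi(x)|\les\la x\ra^{-2}$, and $\psi\in L^2$
if and only if $\int V\psi=0$.
\end{lemma}

\begin{proof}
Let $\psi\in\cN$. Applying $-\Delta$ to $\psi=-G_0V\psi$ gives $H\psi=0$.
Splitting the integral at $|x-y|=\la x\ra/2$, we get
$$
|\psi(x)|\les\int\frac{\la y\ra^{-\beta}}{|x-y|^2}\,dy
\les\la x\ra^{-2}+\la x\ra^{2-\beta}\les\la x\ra^{-2},
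$$
which implies the weighted $L^2$ condition. Moreover
$\widehat\psi=-|\xi|^{-2}\widehat{V\psi}$, where $\widehat{V\psi}$ is
Lipschitz and square integrable. Near the origin of $\R^4$ the function
$|\xi|^{-1}$ is square integrable and $|\xi|^{-2}$ is not. So
$\psi\in L^2$ exactly when $\widehat{V\psi}(0)=0$.

Conversely, let $\psi$ be a solution satisfying the weighted $L^2$
condition. Then $V\psi\in L^1\cap L^2\subset L^{6/5}$, and
$G_0V\psi\in L^3$ by the Hardy--Littlewood--Sobolev inequality. The
function $\psi+G_0V\psi$ is harmonic. By H\"older's inequality its
averages over the balls $B(x,R)$ tend to zero as $R\to\infty$, so it
vanishes. Hence $\psi\in L^3$ and $V\psi\in L^1\cap L^3$. Since
$|x|^{-2}\in L^{3/2}+L^\infty$, the function $\psi=-G_0V\psi$ is bounded.
\end{proof}

\begin{lemma}\label{lem:basis}
The space $\cN$ has a real, $q$-orthogonal basis satisfying \eqref{basis},
in which $\psi_0$ is present if and only if there is a resonance at zero.
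\end{lemma}

\begin{proof}
Since $\cN$ is closed under complex conjugation, it suffices to consider
its real-valued elements. Let $\mathcal E$ be the space of those with
$\int V\psi=0$. We show that $q$ is positive definite on $\mathcal E$ by
the classical argument for logarithmic energies. In Frullani's formula
$$
-\log r^2=\int_0^\infty\big(e^{-sr^2}-e^{-s}\big)\frac{ds}s
$$
the integrand has a fixed sign for each $r$, so we may insert it in
\eqref{q} and use Fubini's theorem. For $\psi\in\mathcal E$ the constant
kernels contribute nothing, and
$$
16\pi^2q(\psi,\psi)=\int_0^\infty\iint e^{-s|x-y|^2}
(V\psi)(x)(V\psi)(y)\,dx\,dy\,\frac{ds}s.
$$
A Gaussian has a positive Fourier transform. The right side is therefore
positive unless $V\psi=0$, in which case $\psi=-G_0V\psi=0$.

Let $\psi_1,\dots,\psi_n$ be a $q$-orthonormal basis of $\mathcal E$. By
Lemma~\ref{lem:N} these functions span the zero eigenspace, which is all of
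$\cN$ if there is no resonance and has codimension one otherwise. In the
latter case choose a real $\psi\in\cN$ with $\int V\psi=4\pi$, and put
$\psi_0=\psi-\sum_{j=1}^nq(\psi,\psi_j)\psi_j$.
\end{proof}

\end{document}
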